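\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bO}{{\mathbf{O}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\tS}{{\tilde S}}
\newcommand{\ab}{{\operatorname{ab}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\St}{{\operatorname{St}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{L}}
\newcommand{\PSU}{\operatorname{U}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\la=\lambda
\let\eps=\varepsilon

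\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[The Galois height zero theorem]
 {A short proof of the Galois height zero theorem for principal $2$-blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Malle and Navarro showed that the characters in the principal $2$-block fixed
by a certain Galois involution detect whether the Sylow $2$-subgroups are
abelian. We give a short proof. A parity count reduces the theorem to almost
simple groups, and one constituent of the Gelfand--Graev character settles the
groups of Lie type outside a few families of small rank.
\end{abstract}

\maketitle

\section{Introduction}

How much does one need to know about simple groups to prove the Galois form of
Brauer's height zero conjecture for principal $2$-blocks? Let
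$\sigma\in\Gal(\QQ^\ab/\QQ)$ be the involution that inverts the roots of unity
of odd order and fixes those of $2$-power order. For a finite group $G$ with
principal $2$-block $B_0(G)$, write $\Irr_\sigma(G)$ and
$\Irr_\sigma(B_0(G))$ for the sets of $\sigma$-invariant irreducible
characters of $G$ and of $B_0(G)$. Our purpose is to give a simpler proof of
the main theorem of Malle and Navarro \cite{MN}.

\begin{thmA}
 A finite group $G$ has abelian Sylow $2$-subgroups if and only if every
 character in $\Irr_\sigma(B_0(G))$ has odd degree.
\end{thmA}

One implication does not involve $\sigma$. As in \cite{MN}, we take it from
the literature (see \cite{NT12} or \cite[Thm.~1.1]{KM}):
\begin{equation}   \label{eq:known}
 \begin{gathered}
 \text{if $G$ has abelian Sylow $2$-subgroups,}\\
 \text{then every character in $\Irr(B_0(G))$ has odd degree.}
 \end{gathered}
\end{equation}
We assume neither the converse of \eqref{eq:known} nor any result of
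\cite{MN}.
\medskip

The proof in \cite{MN} passes through the following Galois version of the
It\^o--Michler theorem, which for us is a by-product.

\begin{thmB}
 A finite group $G$ has a normal abelian Sylow $2$-subgroup if and only if
 every character in $\Irr_\sigma(G)$ has odd degree.
\end{thmB}

Besides Theorem~B, the reduction to almost simple groups in \cite{MN} uses
Walter's theorem, characters of double covers and of central products, the
Schreier conjecture and Alperin's isomorphic blocks. The groups of Lie type
are then examined type by type, by means of Jordan decomposition, Enguehard's
results on unipotent blocks, and extension theorems of Digne--Michel and of
Ruhstorfer. Malle, Moret\'o, Rizo and Schaeffer Fry \cite{MMRS} later obtained
a stronger theorem, for a larger group of Galois automorphisms, along a
similar route. Its extension to all primes by Moret\'o, Rizo and Souza
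\cite{MRS} quotes \cite{MMRS} for the prime~$2$.

We still depend on the classification of finite simple groups, but we need
none of the tools just listed. There are two reasons. The first is that
$\sigma$ has order~$2$, so that invariant characters can be found by showing
that some number is odd. One such count (Lemma~\ref{lem:ind}) lets us pass
from subgroups of odd index to $G$, and it removes the quasi-simple groups
from the problem. The second is that, apart from a few families of small rank,
one choice of character works for all groups of Lie type and all their
automorphisms. It is the constituent of the Gelfand--Graev character labelled
by an element of order~$4$ (order~$3$ in characteristic~$2$) in a long root
subgroup $\SL_2$ of the dual group.
\medskip

Several ingredients have precedents. Counting constituents to find
Galois-invariant characters is a method of Navarro and Tiep (see for instance
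\cite{NT08}). The argument closest to Lemma~\ref{lem:ind} is in
\cite[\S2]{MRS}, where this method is applied to the principal block part of
an induced character. That paper also induces characters of least degree from
a Sylow subgroup, as we do in Section~\ref{sec:A}. Extending regular
characters through the Gelfand--Graev character is an idea found in
\cite{So,Sp,Ru,Jo}. Regular characters are already used in \cite{MN} in
characteristic~$2$, and our treatment of the alternating groups and of
$\PSL_2(2^f)$ is the one given there. The subgroup $N\bC_G(Q)$ of
Section~\ref{sec:A} comes from \cite{NT12,MN}.

Section~\ref{sec:simple} contains the parity lemmas and the almost simple
case. In Section~\ref{sec:closed} we consider groups with abelian Sylow
$2$-subgroups, and in Section~\ref{sec:A} we deduce Theorems~A and~B.

\section{Almost simple groups}   \label{sec:simple}

Our notation is that of \cite{Is} and \cite{Na}, and all blocks are
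$2$-blocks. Let $\cO$ be the localisation of the ring of algebraic integers at
a maximal ideal containing~$2$, and let $\fp$ be the maximal ideal of $\cO$.
We write $G^0$ for the set of elements of odd order in $G$.

Recall that $\chi,\psi\in\Irr(G)$ lie in the same block if
$\sum_{x\in G^0}\chi(x)\overline{\psi(x)}\ne0$, and that $\chi$ lies in
$B_0(G)$ if and only if $\sum_{x\in G^0}\chi(x)\ne0$
\cite[Thm.~3.19 and Cor.~3.25]{Na}. By Frobenius reciprocity it follows, for
$H\le G$, that
\begin{equation}   \label{eq:ind}
 \eta\in\Irr_\sigma(B_0(H))\ \text{ and }\ \eta^G\in\Irr(G)
 \quad\Longrightarrow\quad \eta^G\in\Irr_\sigma(B_0(G)).
\end{equation}

\subsection{Finding $\sigma$-invariant characters}

By \emph{pairing} we mean the following remark. Suppose that a sum of elements
of $\cO$ is indexed by a $\sigma$-stable set of characters, and that $\chi$
and $\chi^\sigma$ always give equal terms. Then modulo~$2$ only the
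$\sigma$-invariant characters contribute.

\begin{lem}   \label{lem:odd}
 If $\chi\in\Irr_\sigma(G)$ has odd degree, then $\chi$ lies in $B_0(G)$.
\end{lem}

\begin{proof}
For $x\in G^0$ we have $\chi(x^{-1})=\chi^\sigma(x)=\chi(x)$. So
$\sum_{x\in G^0}\chi(x)$ is congruent to $\chi(1)$ modulo~$2$, and is
non-zero.
\end{proof}

\begin{lem}   \label{lem:ind}
 Let $H\le G$ have odd index and let $\tau\in\Irr_\sigma(B_0(H))$. If
 $\tau(1)$ divides the degree of every irreducible constituent of $\tau^G$,
 then one of these constituents lies in $\Irr_\sigma(B_0(G))$.
\end{lem}

\begin{proof}
Let $e=\sum_{g\in G}a_gg\in\cO G$ be the idempotent of $B_0(G)$, and put
$z=\sum_{h\in H}a_hh\in\bZ(\cO H)$. For $\xi\in\Irr(H)$ with central character
$\omega_\xi$, Frobenius reciprocity gives
$$c(\xi):=\sum_{\chi\in\Irr(B_0(G))}[\xi^G,\chi]\,\frac{\chi(1)}{\xi(1)}
  =\frac{\xi^G(e)}{\xi(1)}=|G:H|\,\omega_\xi(z).$$
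Since $\tau$ and $1_H$ lie in the same block, the integers $c(\tau)$ and
$c(1_H)$ are congruent modulo $\fp$, so they have the same parity. Now
$|G:H|-c(1_H)$ is the degree of the part of $(1_H)^G$ outside $B_0(G)$, which
is even by pairing and Lemma~\ref{lem:odd}. Hence $c(\tau)$ is odd. Its terms
are integers by hypothesis, so by pairing some $\sigma$-invariant $\chi$ gives
an odd term.
\end{proof}

\begin{lem}   \label{lem:ext}
 Let $N\unlhd G$, $\theta\in\Irr_\sigma(N)$ and $H/N\in\Syl_2(G_\theta/N)$.
 \begin{enumerate}
  \item[\rm(a)] If $\theta$ lies in $B_0(N)$ and has a $\sigma$-invariant
   extension to $H$, then $\theta$ lies under a character in
   $\Irr_\sigma(B_0(G))$.
  \item[\rm(b)] If $[\Psi_N,\theta]$ is odd for some $\sigma$-invariant
   character $\Psi$ of $H$, then $\theta$ has a $\sigma$-invariant extension
   to $H$.
  \item[\rm(c)] Let $R\in\Syl_2(H)$ and $Q=R\cap N$. If $H/N$ is cyclic and
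   $[\theta_Q,\psi]$ is odd for some $R$-invariant $\psi\in\Irr(Q)$, then
   $\theta$ has a $\sigma$-invariant extension to $H$.
 \end{enumerate}
\end{lem}

\begin{proof}
In (a), the extension $\tau$ lies in $B_0(H)$, the only block of $H$ covering
$B_0(N)$ \cite[Cor.~9.6]{Na}. The constituents of $\tau^{G_\theta}$ lie over
$\theta$, so their degrees are divisible by $\theta(1)=\tau(1)$. By
Lemma~\ref{lem:ind} one of them lies in $\Irr_\sigma(B_0(G_\theta))$. It
induces irreducibly to $G$, and \eqref{eq:ind} applies.

In (b), apply pairing to
$[\Psi_N,\theta]=\sum_{\tau\in\Irr(H)}[\Psi,\tau][\tau_N,\theta]$. We obtain
$\tau\in\Irr_\sigma(H)$ with $[\tau_N,\theta]$ odd. This multiplicity divides
$|H:N|$ by \cite[Cor.~11.29]{Is}, so $\tau_N=\theta$.

In (c), $R/Q$ is cyclic, so $\psi$ extends to some $\mu\in\Irr(R)$. Characters
of $2$-groups are $\sigma$-invariant, and $(\mu^H)_N=\psi^N$. Thus (b) applies
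with $\Psi=\mu^H$.
\end{proof}

The rest of this section is devoted to the only fact on almost simple groups
that we shall need.

\begin{thm}   \label{thm:simple}
 Let $A$ be almost simple with socle $S$. If $A$ has non-abelian Sylow
 $2$-subgroups, then some $\chi\in\Irr_\sigma(B_0(A))$ has even degree and
 $S\not\le\ker\chi$.
\end{thm}

Let $S\le N\unlhd A$. We call $\theta\in\Irr_\sigma(B_0(N))$ \emph{suitable}
if $\theta(1)$ is even, $S\not\le\ker\theta$, and $\theta$ has a
$\sigma$-invariant extension to $H$, where $H/N\in\Syl_2(A_\theta/N)$. By
Lemma~\ref{lem:ext}(a), it is enough to find a suitable character. We take
$N=S$ unless we say otherwise.

We regard $\fA_5$, $\fA_6\cong B_2(2)'$, $G_2(2)'$ and $\tw2G_2(3)'$ as
$\PSL_2(4)$, $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$, and we count
$\tw2F_4(2)'$ as sporadic. If $S$ is $J_1$ or $\tw2G_2(q)$, then $S$ has
abelian Sylow $2$-subgroups and $|\Out(S)|$ is odd, so these groups do not
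occur. If $S$ is of Lie type in characteristic~$2$, then $B_0(S)$ contains
every irreducible character other than the Steinberg character $\St$
\cite[Thm.~6.18]{CE}.

\subsection{Alternating groups, sporadic groups and groups of small rank}

\begin{prop}   \label{prop:alt}
 Theorem~{\rm\ref{thm:simple}} is true if $S$ is sporadic or $S=\fA_n$ with
 $n\ge7$.
\end{prop}

\begin{proof}
The partitions $(n-2,2)$ and $(n-2,1^2)$ are not self-conjugate and have the
same $2$-core as $(n)$. So they label rational characters of
$\fS_n=\Aut(\fA_n)$ which restrict to characters in $\Irr(B_0(\fA_n))$. Their
degrees $n(n-3)/2$ and $(n-1)(n-2)/2$ differ by~$1$, so one of the two
restrictions is suitable.

The sporadic groups are a matter of inspection of the Atlas \cite{Atl}. The
principal block of $S$ contains a rational character of the following degree.
{\small
$$\begin{array}{lr|lr|lr|lr}
 M_{11}&10  & J_4&1776888 & He&680         & Ru&406\\
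 M_{12}&66  & HS&22       & HN&760         & Ly&1534500\\
 M_{22}&154 & McL&22      & Th&248         & O'N&52668\\
 M_{23}&22  & Suz&780     & Fi_{22}&3080   & B&1139374\\
 M_{24}&252 & Co_3&2024   & Fi_{23}&782    & M&21296876\\
 J_2&36     & Co_2&2024   & Fi_{24}'&249458& \tw2F_4(2)'&78\\
 J_3&324    & Co_1&276    & &               & &
\end{array}$$}%
For $S\ne O'N$ it has a rational extension to $\Aut(S)$. This leaves
$A=O'N.2$, which interchanges the two rational characters of $S$ of degree
$32395$. Either of them induces to a character as required, by
Lemma~\ref{lem:odd} and \eqref{eq:ind}.
\end{proof}

\begin{prop}   \label{prop:small}
 Theorem~{\rm\ref{thm:simple}} is true if $S=\PSL_2(q)$, or if $q$ is even and
 $S$ is one of $\tw2B_2(q)$, $\PSL_3(q)$ or $\PSU_3(q)$.
\end{prop}

\begin{proof}
For the character tables see \cite{Su}, \cite{SF} and \cite[Tab.~2.6]{GM}.

If $S=\tw2B_2(q)$, then $|\Out(S)|$ is odd. The characters of degree
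$(q-1)\sqrt{q/2}$ have values in $\QQ(\sqrt{-1})$, so they are suitable.

Let $S=\PSL_3(q)$ with $q$ even. The permutation characters of $S$ on the
points and on the lines of the projective plane both equal $1_S+\theta$, with
$\theta$ irreducible of degree $q^2+q$. The group $\Aut(S)$ acts on the
incidence graph of the plane, whose eigenvalues are $\pm(q+1)$ and
$\pm\sqrt q$. The $\sqrt q$-eigenspace affords an extension of $\theta$ with
values in $\QQ(\sqrt2)$. As $\sigma$ fixes $\sqrt2$, the character $\theta$ is
suitable.

Let $S=\PSU_3(q)$ with $q$ even, and let $\theta$ be its unique irreducible
character of degree $q(q-1)$. A Sylow $2$-subgroup $Q$ of $S$ has exactly
$q-1$ non-linear irreducible characters. They have degree $q$ and are permuted
transitively by $\bN_S(Q)$. Since $\theta$ is faithful, $\theta_Q$ is their
sum, and since $q-1$ is odd, any $2$-group normalising $Q$ fixes one of them.
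The Sylow $2$-subgroups of $\Out(S)$ are cyclic, so $\theta$ is suitable by
Lemma~\ref{lem:ext}(c).

Let $S=\PSL_2(q)$ with $q=2^f$. Then $|A:S|$ is even, since $S$ has abelian
Sylow $2$-subgroups. A faithful character of the cyclic torus of order $q+1$
labels some $\theta\in\Irr_\sigma(B_0(S))$ of degree $q-1$. As
$2^k\not\equiv\pm1\pmod{q+1}$ for $0<k<f$, no non-trivial field automorphism
fixes $\theta$. So $\theta^A$ is irreducible, and it is as required by
\eqref{eq:ind}.

Finally let $S=\PSL_2(q)$ with $q$ odd, and put $N=A\cap\PGL_2(q)$, so that
$A/N$ is cyclic. A Sylow $2$-subgroup $Q$ of $N$ is dihedral of order at
least~$8$. (Otherwise $|Q|=4$ and $q\equiv\pm3\pmod8$. Then $q$ is not a
square, $|A:N|$ is odd, and $A$ has abelian Sylow $2$-subgroups.) Let
$q\equiv\eps\pmod4$ with $\eps=\pm1$. The cyclic subgroup $C$ of index~$2$ in
$Q$ is the Sylow $2$-subgroup of a cyclic maximal torus $T$ of $N$. Let
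$\la\in\Irr(T)$ have order~$4$. It labels a rational $\theta\in\Irr(N)$ of
degree $q+\eps$, which equals $\eps(\la+\bar\la)$ on $T\setminus\{1\}$. On
$N^0$ it agrees with $\St+\eps1_N$, so it lies in $B_0(N)$, as $\St$ does by
Lemma~\ref{lem:odd}. Now $\theta_C-\eps(\la+\bar\la)_C$ is a multiple of the
regular character, so $[\theta_C,\la_C]-[\theta_C,1_C]=\eps$. Hence one of the
three irreducible constituents of $(\la_C)^Q+(1_C)^Q$ has odd multiplicity in
$\theta_Q$. All three are $\Aut(Q)$-invariant, so $\theta$ is suitable by
Lemma~\ref{lem:ext}(c).
\end{proof}

\subsection{The remaining groups of Lie type}

Let $S=[\bG^F,\bG^F]$, where $\bG$ is simple of adjoint type in
characteristic~$p$ and $F$ is a Steinberg map. Put $\tS=\bG^F$. We may now
assume that $\bG$ is not of type $A_1$, that $p$ is odd if $\bG$ is of type
$A_2$, and that $S$ is not of type $\tw2B_2$ or $\tw2G_2$.

We recall the basic facts on the Gelfand--Graev character when the centre is
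connected; see \cite[Thm.~10.7]{DL} and \cite[\S\S8.1--8.4]{Ca}. Let
$U\rtimes T$ be a Borel subgroup of $\tS$. As $\bZ(\bG)=1$, the torus $T$
permutes the regular (or non-degenerate) linear characters $\psi$ of $U$
simply transitively. The character $\Gamma=\psi^{\tS}$ is multiplicity-free,
and its constituents $\gamma_s$ are labelled by the classes of semisimple
elements $s\in\bG^{*F}$, where the dual group $\bG^*$ is simply connected. We
have
\begin{equation}   \label{eq:reg}
 \gamma_s=\sum_{(\bT,\la)}
  \frac{\eps_\bG\eps_\bT R_\bT^\bG(\la)}{[R_\bT^\bG(\la),R_\bT^\bG(\la)]}
 \qquad\text{and}\qquad \gamma_s(1)=|\bG^{*F}:C|_{p'}\,|C|_p,
\end{equation}
where $C=\bC_{\bG^{*F}}(s)$. The sum is over the $\tS$-classes of pairs
$(\bT,\la)$ corresponding to $s$, and each $\la\in\Irr(\bT^F)$ that occurs has
the same order as $s$.

The labelling has the usual compatibilities. A Galois automorphism raising the
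$|\tS|$-th roots of unity to the power $k$ sends $\gamma_s$ to
$\gamma_{s^k}$. The characters $\hat z$ of the abelian group $\tS/S$ are
labelled by the elements $z\in\bZ(\bG^{*F})$, and
$\hat z\gamma_s=\gamma_{sz}$ \cite[\S2.5]{GM}. Field and graph automorphisms
act on the labels through the dual automorphisms \cite[Prop.~7.2]{Ta}.

\begin{lem}   \label{lem:GG}
 The character $\Gamma$ extends to a rational character of $\Aut(S)$.
\end{lem}

\begin{proof}
By \cite[Thm.~2.5.1]{GLS} we have $\Aut(S)=\tS\rtimes E$, where the group $E$
of field and graph automorphisms normalises $U$ and $T$ and permutes the
regular characters of $U$. Let $X$ be the stabiliser of $\psi$ in $TE$. By
simple transitivity $TE=T\rtimes X$, so $\Aut(S)=\tS\rtimes X$. Let $\mu$ be
the extension of $\psi$ to $U\rtimes X$ that is trivial on $X$. Then
$\mu^{\Aut(S)}$ extends $\Gamma$. Any Galois conjugate of $\psi$ is regular,
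so equals $\psi^t$ for some $t\in T$, and it also has stabiliser $X$. The
corresponding Galois conjugate of $\mu$ is therefore $\mu^t$, which induces
the same character as $\mu$.
\end{proof}

\begin{prop}   \label{prop:Lie}
 Theorem~{\rm\ref{thm:simple}} is true for $S$ as above.
\end{prop}

\begin{proof}
Put $m=4$ if $p$ is odd and $m=3$ if $p=2$. Unless $S=\tw2F_4(q)$, the highest
root $\alpha$ of $\bG^*$ defines an $F$-stable subgroup $\SL_2$. Choose $s$ of
order $m$ in its group of fixed points $\SL_2(q)$. Then $s$ is real, and it is
$\bG^*$-conjugate to $\alpha^\vee(\zeta)$ with $\zeta$ of order~$m$. For
$S=\tw2F_4(q)$, choose $s$ of order~$3$ in $\tw2F_4(2)'$, where it is real with
centraliser of order $108$. In every case $\gamma=\gamma_s$ is rational,
because $s^{\pm1}$ are the only generators of $\langle s\rangle$. We show that
$\theta=\gamma_S$ is suitable.
\smallskip

\emph{The degree is even.} The index $|\bG^{*F}:C|$ is even, since $s$ is
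conjugate to $s^{-1}\ne s$. For odd $p$ we are done by \eqref{eq:reg}. For
$p=2$ we need $|C|$ to be even, which we know for $\tw2F_4(q)$. In the other
cases the type is not $A_1$ or $A_2$, so some root is orthogonal to $\alpha$.
Then the connected reductive group $\bC_{\bG^*}(s)$ is not a torus, and $|C|$
is even.
\smallskip

\emph{The character $\theta$ is irreducible, and has the same stabiliser in
$\Aut(S)$ as $\gamma$.} We may assume that $\tS\ne S$. Then $S$ is not
$\tw2F_4(q)$ and has no exceptional graph automorphism. Field and graph
automorphisms send $\alpha^\vee(\zeta)$ to $\alpha^\vee(\zeta)^{\pm1}$, so
$\gamma$ is $\Aut(S)$-invariant.

If $\theta$ is reducible, then $\hat z\gamma=\gamma$ for some $z\ne1$, so $sz$
is conjugate to $s$. In type $A_2$ this is impossible, as $s$ has order~$4$
and $z$ has order~$3$. In the other types, it gives
$\alpha^\vee(\zeta)z=\beta^\vee(\zeta)$ for a conjugate $\beta\ne\alpha$ of
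$\alpha$ under the Weyl group. Since $z$ is central,
$$\langle\delta,\alpha^\vee\rangle\equiv\langle\delta,\beta^\vee\rangle
  \pmod m\qquad\text{for every root $\delta$.}$$
As $\alpha$ and $\beta$ are long, both sides lie in $\{0,\pm1\}$ when
$\delta\ne\pm\alpha,\pm\beta$, and then they are equal. Outside types $A_1$
and $A_2$, these roots $\delta$ span the whole space. So $\alpha=\beta$, a
contradiction.
\smallskip

\emph{The character $\theta$ lies in $B_0(S)$.} If $p=2$, then
$\theta(1)_2=|C|_2<|S|_2$, so $\theta\ne\St$. For odd $p$ the claim goes back
to Hiss \cite{Hi}, and can be seen as follows. Let $\iota$ be the
characteristic function of $\tS^0$. Its value at an element depends only on
the semisimple part, and each $\la$ in \eqref{eq:reg} has order~$4$. So the
character formula \cite[Thm.~7.2.8]{Ca} gives
$\iota R_\bT^\bG(\la)=R_\bT^\bG(\iota\la)=R_\bT^\bG(\iota)$. Also
$[\eps_\bG\eps_\bT R_\bT^\bG(\nu),\St]=[\nu,1]$ for every class function $\nu$
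on $\bT^F$ \cite[\S7.6]{Ca}. Hence every term of \eqref{eq:reg} contributes a
positive number to $[\iota\gamma,\St]$. Thus $\gamma$ lies in the block of
$\St$, which is $B_0(\tS)$ by Lemma~\ref{lem:odd}, and so $\theta$ lies in
$B_0(S)$.
\smallskip

\emph{The extension exists.} Let $H/S\in\Syl_2(A_\theta/S)$. Then $H\tS$ fixes
$\gamma$, and $H\tS/\tS$ is a $2$-group. Since $[\Gamma,\gamma]=1$,
Lemmas~\ref{lem:GG} and~\ref{lem:ext}(b) give a $\sigma$-invariant extension
of $\gamma$ to $H\tS$. Its restriction to $H$ extends $\theta$.
\end{proof}

In view of the classification, Propositions~\ref{prop:alt}, \ref{prop:small}
and~\ref{prop:Lie} prove Theorem~\ref{thm:simple}.

\section{Normal Sylow $2$-subgroups}   \label{sec:closed}

Theorem~A needs only the case of Theorem~B in which the Sylow $2$-subgroups
are already known to be abelian. We derive it from a classical theorem of Gow
\cite[Thm.~5.1]{Go}: every real $2$-block, that is, every $2$-block stable
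under complex conjugation, contains a real-valued $2$-rational irreducible
character. Such a character is $\sigma$-invariant.

\begin{prop}   \label{prop:closed}
 If a Sylow $2$-subgroup of $G$ is abelian but not normal, then some character
 in $\Irr_\sigma(G)$ has even degree.
\end{prop}

\begin{proof}
We may assume that $\bO_2(G)=1$. By Baer's theorem \cite[Thm.~2.13]{IsG}, an
involution $t\in G$ inverts some element $x\ne1$ of odd order. Let
$t\in R\in\Syl_2(\bC_G(x)\langle t\rangle)$, and put $D=\bC_R(x)$ and
$C=\bC_G(D)$. Then $D\in\Syl_2(\bC_G(x))$, and $C$ contains both $x$ and the
abelian group $R$. So $y=xD$ is a non-trivial real element of $C/D$, whose
centraliser $\bC_C(x)/D$ has odd order.

Summing over $\theta\in\Irr(C/D)$, the orthogonality relations give
$$\Big(\sum\theta(y)\Big)^2\equiv\sum\theta(y)^2\equiv1\pmod\fp
  \qquad\text{and}\qquad \sum\theta(1)\theta(y)=0.$$
Hence $\sum(\theta(1)-1)\theta(y)\notin\fp$. As
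$\theta^\sigma(y)=\theta(y^{-1})=\theta(y)$, pairing yields a
$\sigma$-invariant $\theta$ of even degree.

Let $b$ be the block of $C$ containing $\theta$. It is not principal by
\eqref{eq:known}, and it is real because $\theta$ and $\bar\theta$ agree on
$C^0$. The induced block $b^G$ is defined \cite[Thm.~4.14]{Na}, and it is not
principal by the third main theorem \cite[Thm.~6.7]{Na}. It is real, since
block induction commutes with complex conjugation. By Gow's theorem it
contains a $\sigma$-invariant irreducible character, whose degree is even by
Lemma~\ref{lem:odd}.
\end{proof}

\section{Proofs of Theorems A and B}   \label{sec:A}

In view of \eqref{eq:known}, Theorem~A amounts to the following.

\begin{thm}   \label{thm:A}
 Let $P\in\Syl_2(G)$. If every character in $\Irr_\sigma(B_0(G))$ has odd
 degree, then $P$ is abelian.
\end{thm}

\begin{proof}
Let $G$ be a counterexample of least order, and let $N$ be a minimal normal
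subgroup. The hypothesis passes to $G/N$, so $1\ne P'\le N$. Put $Q=P\cap N$
and $M=N\bC_G(Q)$. By the Frattini argument, $M\unlhd G$.

We first show that $PM\unlhd G$. Let $\chi\in\Irr(G/M)$, and let $K$ be a
conjugacy class of $G$ with class sum $\hat K$. If $K\subseteq M$, then
$\omega_\chi(\hat K)=|K|$. Otherwise, for $x\in K$, the group $Q$ acts on
$K\cap xM$ without fixed points. So $|K\cap xM|$ is even, and it divides both
$|K|$ and $\omega_\chi(\hat K)$ in $\cO$. Thus
$\Irr(G/M)\subseteq\Irr(B_0(G))$. Since $G/M$ has abelian Sylow $2$-subgroups,
Proposition~\ref{prop:closed} gives $PM\unlhd G$.
\smallskip

Suppose that $N$ is abelian. Then $N=Q$ and $M=\bC_G(N)$. The subgroup
$\bC_N(P)=\bC_N(PM)$ is non-trivial and normal in $G$, so it equals $N$, and
$P\le M$. Now $G=M\bN_G(P)$ normalises $P'$, whence $P'=N$. Let
$\tau\in\Irr(P)$ be non-linear of least degree, and let $\chi$ be an
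irreducible constituent of $\tau^G$. Then $N\not\le\ker\chi$, so by Clifford's
theorem $\chi_N$ has no trivial constituent. Hence $\chi_P$ has no linear
constituent. As the character degrees of $P$ are powers of~$2$, it follows
that $\tau(1)$ divides $\chi(1)$. By Lemma~\ref{lem:ind} with $H=P$, some such
$\chi$ lies in $\Irr_\sigma(B_0(G))$. This is a contradiction, since $\tau(1)$
is even.
\smallskip

So $N=S_1\times\cdots\times S_t$, where the $S_i$ are non-abelian simple
groups of even order, permuted transitively by $G$. Let $L=\bN_G(S_1)$. The
group $A=L/\bC_G(S_1)$ is almost simple, with socle $S\cong S_1$.

Consider any $\eta\in\Irr_\sigma(B_0(A))$ with $S\not\le\ker\eta$, and view it
as a character in $B_0(L)$. It lies over a character
$\theta\times1\times\cdots\times1$ of $N$ with $\theta\ne1$, whose stabiliser
in $G$ is contained in $L$. So $\eta^G$ is irreducible by the Clifford
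correspondence. By \eqref{eq:ind} and the hypothesis,
$$\eta^G(1)=t\,\eta(1)\quad\text{is odd.}$$
By Theorem~\ref{thm:simple}, a Sylow $2$-subgroup $R$ of $A$ is therefore
abelian. Applying Lemma~\ref{lem:ind} to a linear character of $R$ that is
non-trivial on $R\cap S$, we see that at least one such $\eta$ exists. So $t$
is odd.

The group $M$ normalises every $S_i$, because $\bC_G(Q)$ centralises
$Q\cap S_i\ne1$. Hence the orbits of $P$ on $\{S_1,\ldots,S_t\}$ are those of
the normal subgroup $PM$. They have a common length, which is a power of~$2$
dividing $t$. Thus $P$ normalises every $S_i$. Each
$\bN_G(S_i)/\bC_G(S_i)\cong A$ has abelian Sylow $2$-subgroups, so $P'$
centralises every $S_i$. Then $P'\le\bZ(N)=1$, a final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
If every character in $\Irr_\sigma(G)$ has odd degree, then a Sylow
$2$-subgroup of $G$ is abelian by Theorem~\ref{thm:A}, and hence normal by
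Proposition~\ref{prop:closed}. The converse is It\^o's theorem
\cite[Thm.~6.15]{Is}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CE}
{\sc M. Cabanes, M. Enguehard}, \emph{Representation Theory of Finite
  Reductive Groups}. Cambridge University Press, Cambridge, 2004.

\bibitem{Ca}
{\sc R. W. Carter}, \emph{Finite Groups of Lie Type: Conjugacy Classes and
  Complex Characters}. Wiley, New York, 1985.

\bibitem{Atl}
{\sc J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson},
  \emph{Atlas of Finite Groups}. Clarendon Press, Oxford, 1985.

\bibitem{DL}
{\sc P. Deligne, G. Lusztig}, Representations of reductive groups over finite
  fields. \emph{Ann. of Math.} {\bf103} (1976), 103--161.

\bibitem{GM}
{\sc M. Geck, G. Malle}, \emph{The Character Theory of Finite Groups of Lie
  Type: A Guided Tour}. Cambridge University Press, Cambridge, 2020.

\bibitem{GLS}
{\sc D. Gorenstein, R. Lyons, R. Solomon}, \emph{The Classification of the
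  Finite Simple Groups, Number~3}. Amer. Math. Soc., Providence, RI, 1998.

\bibitem{Go}
{\sc R. Gow}, Real-valued and $2$-rational group characters.
  \emph{J. Algebra} {\bf61} (1979), 388--413.

\bibitem{Hi}
{\sc G. Hiss}, Regular and semisimple blocks of finite reductive groups.
  \emph{J. London Math. Soc.} {\bf41} (1990), 63--68.

\bibitem{Is}
{\sc I. M. Isaacs}, \emph{Character Theory of Finite Groups}. Academic Press,
  New York, 1976.

\bibitem{IsG}
{\sc I. M. Isaacs}, \emph{Finite Group Theory}. Amer. Math. Soc., Providence,
  RI, 2008.

\bibitem{Jo}
{\sc B. Johansson}, The inductive McKay--Navarro condition for the Suzuki and
  Ree groups. arXiv:2110.10946.

\bibitem{KM}
{\sc R. Kessar, G. Malle}, Quasi-isolated blocks and Brauer's height zero
  conjecture. \emph{Ann. of Math.} {\bf178} (2013), 321--384.

\bibitem{MMRS}
{\sc G. Malle, A. Moret\'o, N. Rizo, A. A. Schaeffer Fry}, A Brauer--Galois
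  height zero conjecture. arXiv:2402.08361.

\bibitem{MN}
{\sc G. Malle, G. Navarro}, Height zero conjecture with Galois automorphisms.
  \emph{J. London Math. Soc.} {\bf107} (2023), 548--567; arXiv:2209.08798.

\bibitem{MRS}
{\sc A. Moret\'o, N. Rizo, G. A. L. Souza}, Height zero characters and Galois
  automorphisms. arXiv:2511.18535.

\bibitem{Na}
{\sc G. Navarro}, \emph{Characters and Blocks of Finite Groups}. Cambridge
  University Press, Cambridge, 1998.

\bibitem{NT08}
{\sc G. Navarro, P. H. Tiep}, Rational irreducible characters and rational
  conjugacy classes in finite groups. \emph{Trans. Amer. Math. Soc.} {\bf360}
  (2008), 2443--2465.

\bibitem{NT12}
{\sc G. Navarro, P. H. Tiep}, Brauer's height zero conjecture for the
  $2$-blocks of maximal defect. \emph{J. reine angew. Math.} {\bf669} (2012),
  225--247.

\bibitem{Ru}
{\sc L. Ruhstorfer}, The Navarro refinement of the McKay conjecture for finite
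  groups of Lie type in defining characteristic. \emph{J. Algebra} {\bf582}
  (2021), 177--205.

\bibitem{SF}
{\sc W. A. Simpson, J. S. Frame}, The character tables for $\SL(3,q)$,
  ${\rm SU}(3,q^2)$, ${\rm PSL}(3,q)$, ${\rm PSU}(3,q^2)$.
  \emph{Canad. J. Math.} {\bf25} (1973), 486--494.

\bibitem{So}
{\sc K. Sorlin}, \'El\'ements r\'eguliers et repr\'esentations de
  Gelfand--Graev des groupes r\'eductifs non connexes. \emph{Bull. Soc. Math.
  France} {\bf132} (2004), 157--199.

\bibitem{Sp}
{\sc B. Sp\"ath}, Inductive McKay condition in defining characteristic.
  \emph{Bull. London Math. Soc.} {\bf44} (2012), 426--438.

\bibitem{Su}
{\sc M. Suzuki}, On a class of doubly transitive groups. \emph{Ann. of Math.}
  {\bf75} (1962), 105--145.

\bibitem{Ta}
{\sc J. Taylor}, Action of automorphisms on irreducible characters of
  symplectic groups. \emph{J. Algebra} {\bf505} (2018), 211--246.

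\end{thebibliography}

\end{document}
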